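\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\G{{\mathbb G}}
\def\cont{\mathfrak{c}}
\def\Zar{\mathfrak Z}
\def\M{\mathfrak M}
\def\eps{\varepsilon}
\def\srt{strongly Rosenthal trivial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[Group topologies without representations on Rosenthal spaces]{The Protasov--Comfort problem for representations on Banach spaces not containing $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

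\begin{document}

\begin{abstract}
Dikranjan and Shakhmatov proved that an abelian group has a group topology without non-trivial characters exactly when it is connected in its Markov--Zariski topology. We show that every such group has a metrizable group topology without non-trivial weakly continuous representations on any Banach space not containing $\ell_1$. This topology is extremely amenable, and all its tame functions, in particular all its weakly almost periodic functions, are constant. For an infinite group $G$, the weight can be any infinite cardinal $\kappa$ with $\kappa\le|G|\le\kappa^\omega$. For a countable group, the generic invariant metric has these properties. We obtain a monothetic Polish group which is reflexively trivial and even Rosenthal trivial, answering negatively the question of Glasner and Megrelishvili whether every Polish group is Rosenthal representable. The realization theorem for von Neumann kernels is strengthened in the same direction.
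\end{abstract}
\maketitle

We write $\N=\{1,2,\dots\}$, $\T=\R/\Z$ and $\Z(m)=\Z/m\Z$, so that $\Z(0)=\Z$. The direct sum of $\kappa$ copies of $G$ is $G^{(\kappa)}$. For an abelian group $G$ and $c\in\Z$, the image and the kernel of multiplication by $c$ are $cG$ and $G[c]$. The group is \emph{bounded} if $cG=\{0\}$ for some $c\in\N$. Group topologies are Hausdorff. A \emph{norm} on $G$ is a symmetric subadditive function $p:G\to[0,\infty)$ which vanishes exactly at $0$. Norms correspond to invariant metrics.

Banach spaces are real. By Rosenthal's theorem \cite{Ro}, a bounded subset of a Banach space contains no sequence equivalent to the unit vector basis of $\ell_1$ if and only if each sequence in it has a weakly Cauchy subsequence. We call such a set a \emph{Rosenthal set}. Bounded operators map Rosenthal sets to Rosenthal sets. A \emph{Rosenthal space} is a Banach space containing no isomorphic copy of $\ell_1$. Examples are all reflexive spaces and all Asplund spaces.

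\section{The Protasov--Comfort problem and groups without representations}

The \emph{von Neumann kernel} $n(G)$ of a topological abelian group $G$ is the intersection of the kernels of its continuous characters, and $G$ is \emph{minimally almost periodic} if $n(G)=G$. Protasov and Comfort asked which abelian groups carry such a topology; see \cite[Question 521]{Co}. After work of Ajtai, Havas and Koml\'os \cite{AHK}, Zelenyuk and Protasov \cite{ZP} and Gabriyelyan \cite{Ga}, the answer was found by Dikranjan and Shakhmatov \cite[Theorem 3.3]{DS}: these are the groups that are connected in their Markov--Zariski topology. All unbounded abelian groups are among them.

Characters are the simplest representations, and it is natural to try to exclude more. A \emph{representation} of $G$ on a Banach space $E$ is a homomorphism $\pi$ from $G$ to the group of bounded invertible operators on $E$. It is \emph{weakly continuous} if $g\mapsto\phi(\pi(g)\xi)$ is continuous for all $\xi\in E$ and $\phi\in E^*$. A topological group is called
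\begin{itemize}
\item[(a)] \emph{extremely amenable}, if each of its continuous actions on a non-empty compact space has a fixed point;
\item[(b)] \emph{strongly exotic}, if its weakly continuous representations on Hilbert spaces are trivial;
\item[(c)] \emph{reflexively trivial} (\emph{Rosenthal trivial}), if its strongly continuous representations by isometries on reflexive (Rosenthal) spaces are trivial.
\end{itemize}

Melleray and Tsankov \cite[Theorem 6.4]{MT} proved that, for every \emph{countable} group covered by the theorem of Dikranjan and Shakhmatov, the generic invariant metric is extremely amenable. Abelian groups without unitary representations go back to Herer and Christensen \cite{HC}. Banaszczyk \cite{Ba} found strongly exotic monothetic groups, and Schneider and Solecki \cite{SS} found many strongly exotic groups of measurable functions. Most recently, Codenotti and Lupini \cite{CL}, continuing work of Doucha \cite{Do}, showed that the universal groups $\G_r(N)$ of Niemiec \cite{Ni} are strongly exotic, and that they are the generic completions of $(\Q/\Z)^{(\omega)}$ and $\Z(N)^{(\omega)}$.

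Much less is known beyond Hilbert spaces. Glasner and Weiss \cite{GW} showed that a strongly exotic monothetic group can embed in the isometry group of a reflexive space. Ferri and Galindo \cite{FG} showed that $c_0$ has no such embedding, but $c_0$ has many characters. The first reflexively trivial group, the group of increasing homeomorphisms of $[0,1]$, is due to Megrelishvili \cite{Me1}; see \cite{Me2} for related problems. We know of no earlier non-trivial \emph{abelian} example. For Rosenthal spaces, even the following question of Glasner and Megrelishvili was still recorded as open in \cite{Me3}.

\begin{problem}\cite[Question 7.10]{GM2}\label{prob:GM}
Does every Polish group embed, as a topological group, in the group of linear isometries of a Rosenthal space with the strong operator topology?
\end{problem}

The closest result known to us is that of Ibarluc\'{\i}a \cite{Ib}: on the isometry group of the Urysohn sphere, tame functions that are uniformly continuous on both sides are constant.

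We shall work with a property which implies all of (a)--(c). A bounded continuous function $f:G\to\R$ on a topological abelian group is \emph{tame} if its translates form a Rosenthal set in $\ell_\infty(G)$. This is the notion of \cite{GM1}, except that we do not require uniform continuity. Weakly almost periodic functions are tame.

\begin{definition}
The \emph{Rosenthal kernel} $n_R(G)$ of a topological abelian group $G$ consists of all $h\in G$ such that
\begin{itemize}
\item[(i)] $\pi(h)$ is the identity for every weakly continuous representation $\pi$ of $G$ on a Rosenthal space;
\item[(ii)] $f(y+h)=f(y)$ for every tame function $f$ on $G$ and every $y\in G$.
\end{itemize}
We call $G$ \emph{\srt} if $n_R(G)=G$.
\end{definition}

\section{Necessary conditions}

\begin{proposition}\label{prop:basic}
Let $G$ and $G'$ be topological abelian groups.
\begin{itemize}
\item[(i)] $n_R(G)$ is a closed subgroup of $G$, and $n_R(G)\subseteq n(G)$.
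\item[(ii)] A continuous homomorphism $\varphi:G\to G'$ maps $n_R(G)$ into $n_R(G')$.
\item[(iii)] If $G$ is \srt, then so is its completion, and $G$ is strongly exotic, Rosenthal trivial and extremely amenable.
\end{itemize}
\end{proposition}

\begin{proof}
Item (i) follows from the definition, since a character is a representation on $\R^2$.

(ii) Representations of $G'$ can be composed with $\varphi$. Let $f$ be tame on $G'$ and let $y\in G'$. The translates of $f(y+\varphi(\cdot))$ are images of translates of $f$ under a bounded operator $\ell_\infty(G')\to\ell_\infty(G)$. So this function is tame, and $f(y+\varphi(h))=f(y)$ for $h\in n_R(G)$.

(iii) The assertion about the completion follows from (i) and (ii). Of the others only extreme amenability needs a proof, and the argument is known \cite[Remark 5.7]{SS}. A compact $G$-space carries an invariant Radon probability measure $\mu$, as $G$ is abelian. The representation of $G$ on $L^2(\mu)$ is trivial. Hence every continuous function is invariant on the support of $\mu$, and this support consists of fixed points.
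\end{proof}

For an abelian group $G$, the integers $c$ with $cG$ finite form an ideal. Its non-negative generator is the \emph{essential order} $eo(G)$. By \cite[Theorem 4.6]{DSZ}, the connected component of $0$ in the Markov--Zariski topology is
\[
c_\Zar(G)=G[eo(G)].
\]
Thus $G$ is connected in this topology (briefly, \emph{$\Zar$-connected}) if and only if every subgroup $cG$ is either trivial or infinite. The reader may take these descriptions as definitions. The next observation is from \cite{DS}.

\begin{proposition}\label{prop:nec}
Every topological abelian group $G$ satisfies $n(G)\subseteq c_\Zar(G)$.
\end{proposition}

\begin{proof}
The subgroup $G[eo(G)]$ is closed and has finite index, so it is open. An open subgroup contains $n(G)$, because characters separate the points of a discrete abelian group.
\end{proof}

Metrizability imposes one more restriction. An infinite metrizable space of weight $\kappa$ has density $\kappa$, and each of its points is the limit of a sequence from a given dense set. Therefore an infinite metrizable group $G$ of weight $\kappa$ satisfies
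\begin{equation}\label{eq:card}
\kappa\le|G|\le\kappa^\omega .
\end{equation}

Commutativity cannot be dropped from what follows. The next example also answers negatively \cite[Problem 2.3]{DS}, which is stated there for arbitrary groups. It uses a familiar argument for permutation groups; see \cite{BGP}.

\begin{example}
\emph{The restricted wreath product $G=A_5\wr\Q$ has no proper subgroup of finite index, yet it has a non-trivial continuous homomorphism to $\T$ in every group topology.} A homomorphism from $G$ to a finite group kills $\Q$. It therefore gives the same image to two commuting copies of the perfect group $A_5$, and so it is trivial. Now take non-commuting elements $a,b$ in one copy of $A_5$. The set $\{g:[gag^{-1},b]\ne1\}$ is open in every group topology, contains $1$, and lies in the base group. So the projection onto the discrete group $\Q$ is continuous.
\end{example}

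\section{Characterization of abelian groups admitting a \srt\ topology}

Our main theorem says that the two restrictions above are the only ones.

\begin{theorem}\label{thm:main}
For an abelian group $G$ and an infinite cardinal $\kappa$, the following are equivalent:
\begin{itemize}
\item[(a)] $G$ admits a \srt\ metrizable group topology of weight $\kappa$;
\item[(b)] $G$ admits a minimally almost periodic metrizable group topology of weight $\kappa$;
\item[(c)] $G$ is $\Zar$-connected and $\kappa\le|G|\le\kappa^\omega$.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec:general}. It does not use the theorem of Dikranjan and Shakhmatov, which is the equivalence of (a) and (e) in the next corollary.

\begin{corollary}\label{cor:all}
For an abelian group $G$, the following are equivalent:
\begin{itemize}
\item[(a)] $G$ admits a minimally almost periodic group topology;
\item[(b)] $G$ admits an extremely amenable group topology;
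\item[(c)] $G$ admits a strongly exotic group topology;
\item[(d)] $G$ admits a \srt\ metrizable group topology;
\item[(e)] $G$ is $\Zar$-connected.
\end{itemize}
\end{corollary}

\begin{proof}
A non-trivial $\Zar$-connected group is infinite, so Theorem \ref{thm:main} with $\kappa=|G|$ gives (e)$\to$(d). By Proposition \ref{prop:basic}, (d) implies (b) and (c). Each of these implies (a), since a non-trivial character gives an action by rotations on the circle and on the plane. Finally, (a)$\to$(e) is Proposition \ref{prop:nec}.
\end{proof}

Taking $\kappa=\omega$ and completing, we get a strong negative answer to Problem \ref{prob:GM}.

\begin{corollary}
Every $\Zar$-connected abelian group of size at most $\cont$ is isomorphic to a dense subgroup of a \srt\ Polish group. In particular, there is an infinite monothetic Polish group which is Rosenthal trivial, hence reflexively trivial, and on which every continuous weakly almost periodic function is constant.
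\end{corollary}

For countable groups this behaviour is typical. Let $\M_\infty(G)$ be the Polish space of all norms on a countable abelian group $G$, with the topology of pointwise convergence. Let $\M_1(G)$ be the subspace of norms bounded by $1$. The next theorem, proved in Section \ref{sec:generic}, strengthens the generic extreme amenability found by Melleray and Tsankov, for the same class of groups.

\begin{theorem}\label{thm:generic}
Let $G$ be a countable $\Zar$-connected abelian group and let $r\in\{1,\infty\}$. The norms $p$ for which $(G,p)$ is \srt\ form a comeager subset of $\M_r(G)$.
\end{theorem}

We can also improve the strong exoticness of Niemiec's groups, proved in \cite{CL}.

\begin{corollary}
The group $\G_r(N)$ is \srt\ for all $r\in\{1,\infty\}$ and $N\in\{0,2,3,\dots\}$.
\end{corollary}

\begin{proof}
We use two facts from \cite[Theorems 1.1 and 1.2(a)]{Ni}. First, $N\G_r(N)=\{0\}$ and the torsion elements are dense in $\G_r(N)$. Second, if $H$ is a countable abelian group with $NH=\{0\}$ and with a norm bounded by $1$, then every homomorphism from a finite subgroup of $H$ to $\G_r(N)$ extends to a continuous homomorphism on $H$.

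Let $h\in\G_r(N)$ have finite order $m\ge2$. By Corollary \ref{cor:all}, $H=\Z(m)^{(\omega)}$ has a \srt\ norm bounded by $1$. By the second fact, $h$ lies in a continuous homomorphic image of $H$, so $h\in n_R(\G_r(N))$. This kernel is closed, so it is the whole group.
\end{proof}

\begin{remark}
The space $\ell_1$ marks the natural limit of these results. Let $p\le1$ be any norm on a non-trivial abelian group $G$. Let $E$ be the Lipschitz-free space over the metric $\sqrt{p(x-y)}$, spanned by the molecules $\delta_x-\delta_y$. Translations give a faithful strongly continuous representation of $(G,p)$ by isometries of $E$. By a theorem of Kalton \cite[Theorem 4.6]{Ka1}, $E$ has the Schur property. Hence Theorem \ref{thm:main} fails if ``not containing $\ell_1$'' is replaced by ``not containing $X$'' for any space $X$ without the Schur property, such as $c_0$, $\ell_2$ or $L^1$.
\end{remark}

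\section{The realization problem for the two kernels}

Gabriyelyan asked which subgroups of an abelian group $G$ are von Neumann kernels of group topologies on $G$. By \cite[Theorem 4.11]{DS}, they are the subgroups of $c_\Zar(G)$. Each of them can be realized by a metrizable topology in which every element killed by the characters is killed by all representations on Rosenthal spaces.

\begin{theorem}\label{thm:kernel}
For a subgroup $H$ of an abelian group $G$, the following are equivalent:
\begin{itemize}
\item[(a)] $n_R(G)=n(G)=H$ for some metrizable group topology on $G$;
\item[(b)] $n_R(G)=H$ for some group topology on $G$;
\item[(c)] $H\subseteq c_\Zar(G)$.
\end{itemize}
\end{theorem}

The idea behind all our proofs is as follows. Index elements $x_v$ of $G$ by the vertices of a random graph. Declare the sums over $k$-cliques to be close to $0$, and the sums over $k$-anticliques to be close to a given element $h$. A tame function cannot keep these two families of sums apart, so it cannot separate $h$ from $0$. On the other hand, a clique and an anticlique share at most one vertex, and for large $k$ this prevents the declarations from making $h$ small.

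Section \ref{sec:graph} proves these two facts. Section \ref{sec:alg} contains the algebraic background, and Section \ref{sec:ext} the basic construction of norms. Theorem \ref{thm:generic} is proved in Section \ref{sec:generic}, and Theorems \ref{thm:main} and \ref{thm:kernel} in Section \ref{sec:general}.

\section{Cliques and anticliques}\label{sec:graph}

We use a multipartite version of the Rado graph. Define pairwise disjoint countably infinite sets $V_1,V_2,\dots$ recursively: $V_j$ consists of all triples $(j,l,P)$, where $l\in\N$ and $P$ is a finite subset of $V_{<j}=\bigcup_{i<j}V_i$. A vertex $u\in V_{<j}$ is \emph{adjacent} to $(j,l,P)$ if $u\in P$. The only property of this graph that we need is the following.
\begin{itemize}
\item[(R)] For each $Q\subseteq V_{<j}$ there is an infinite set $M\subseteq V_j$ such that every $u\in Q$ is adjacent to all but finitely many members of $M$, and every $u\in V_{<j}\setminus Q$ is adjacent to no member of $M$.
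\end{itemize}
Indeed, take $M=\{(j,l,P_l):l\in\N\}$, where the finite sets $P_l$ increase to $Q$.

Let $\mathcal C_k$ be the set of \emph{cliques}, that is, of tuples $\bar v=(v_1,\dots,v_k)\in V_1\times\dots\times V_k$ with pairwise adjacent entries. Let $\mathcal A_k$ be the set of \emph{anticliques}, whose entries are pairwise non-adjacent.

The next lemma is an analytic counterpart of the collapse of indiscernibles indexed by the ordered random graph in theories without the independence property, due to Scow \cite{Sc}. The use of iterated limits as an obstruction to representability is modelled on \cite{Ka2,FG}.

\begin{lemma}\label{lem:limits}
Let $\Phi:V_1\times\dots\times V_k\to\R$ be bounded. For $i\le k$ and $v\in V_i$, let $\Phi_v\in\ell_\infty(\prod_{j\ne i}V_j)$ be obtained by fixing the $i$th argument of $\Phi$ at $v$. Suppose that $\{\Phi_v:v\in V_i\}$ is a Rosenthal set for each $i\le k$. Then the closures of $\Phi(\mathcal C_k)$ and $\Phi(\mathcal A_k)$ intersect.
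\end{lemma}

\begin{proof}
For $j=1,\dots,k$ in turn, we choose an infinite set $M_j\subseteq V_j$ and a partition of it into infinite sets $M_j^0$ and $M_j^1$. At step $j$, apply (R) to $Q=\bigcup_{i<j}M_i^1$. Pass to an infinite subset $M_j$ of the resulting set such that $(\Phi_v)_{v\in M_j}$ is weakly Cauchy, and partition $M_j$ arbitrarily into two infinite sets.

Fix free ultrafilters $\mathcal U_j^0\ni M_j^0$ and $\mathcal U_j^1\ni M_j^1$ on $V_j$. For $\eta\in\{0,1\}^k$ put
\[
\Lambda(\eta)=\lim_{v_1\to\mathcal U_1^{\eta_1}}\ \lim_{v_2\to\mathcal U_2^{\eta_2}}\cdots\lim_{v_k\to\mathcal U_k^{\eta_k}}\Phi(v_1,\dots,v_k).
\]
Fix $i$ and $v_1,\dots,v_{i-1}$. The iterated limit over $v_{i+1},\dots,v_k$ is the value at $\Phi_{v_i}$ of a bounded linear functional which does not depend on $v_i$. So it converges as $v_i$ runs through $M_i$, and its limits along $\mathcal U_i^0$ and $\mathcal U_i^1$ agree. Hence $\Lambda(\eta)$ does not depend on $\eta_i$. As $i$ is arbitrary, $\Lambda(\eta)$ is a constant $\Lambda$.

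Let $O$ be an open neighbourhood of $\Lambda$, and let $\eta=(1,\dots,1)$. We choose $v_j\in M_j^1$ successively, keeping the iterated limit over the remaining variables inside $O$. At step $j$ the admissible vertices form a member of $\mathcal U_j^1$, so there are infinitely many of them. All but finitely many are adjacent to $v_1,\dots,v_{j-1}$, and we pick one of those. This yields a clique $\bar v$ with $\Phi(\bar v)\in O$. With $\eta=(0,\dots,0)$ and $v_j\in M_j^0$, the same procedure yields an anticlique $\bar v$ with $\Phi(\bar v)\in O$.
\end{proof}

From now on, $m$ denotes a member of $\{0,2,3,\dots\}$. Let $Z_k$ be the free $\Z(m)$-module with basis $e_0$ and $e_v$, where $v\in V_{\le k}=V_{<k+1}$. Write $e_{\bar v}=e_{v_1}+\dots+e_{v_k}$, and put
\[
S_k=\{\pm e_v:v\in V_{\le k}\}\cup\{\pm e_{\bar v}:\bar v\in\mathcal C_k\}\cup\{\pm(e_{\bar v}-e_0):\bar v\in\mathcal A_k\}.
\]
This set generates $Z_k$, and all coordinates of its elements are $0$ or $\pm1$.

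\begin{proposition}\label{prop:criterion}
Let $G$ be a metrizable abelian group and let $h\in G$. Suppose that for every neighbourhood $U$ of $0$ there are $k\in\N$ and a homomorphism $\theta:Z_k\to G$ with $\theta(e_0)=h$ and $\theta(S_k)\subseteq U$. Then $h\in n_R(G)$.
\end{proposition}

\begin{proof}
Let $\pi$ be a weakly continuous representation on a Rosenthal space $E$. If $g_n\to0$, then $(\pi(g_n)\xi)$ is weakly convergent, hence bounded, for each $\xi\in E$. So $\sup_n\|\pi(g_n)\|<\infty$ by the uniform boundedness principle. Since $G$ is metrizable, $\|\pi(\cdot)\|$ is bounded by a constant $C$ on some neighbourhood $U_0$ of $0$.

Fix $\xi\in E$, $\phi\in E^*$ and $\eps>0$, and let $F(g)=\phi(\pi(g)\xi)$. Choose a neighbourhood $U\subseteq U_0$ of $0$ such that
\begin{equation}\label{eq:U}
|F(u)-F(0)|<\eps\quad\text{and}\quad|F(h+u)-F(h)|<\eps\quad\text{for all }u\in U.
\end{equation}
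Take $k$ and $\theta$ for this $U$. Put $x_v=\theta(e_v)$ and $\Phi(\bar v)=F(x_{v_1}+\dots+x_{v_k})$. Since $\|\pi(x_v)\|\le C$, the function $\Phi$ is bounded, and
\[
(T_i\zeta)\bigl((v_j)_{j\ne i}\bigr)=\phi\Bigl(\pi\Bigl(\sum_{j\ne i}x_{v_j}\Bigr)\zeta\Bigr)
\]
defines a bounded operator $T_i:E\to\ell_\infty(\prod_{j\ne i}V_j)$. For $v\in V_i$ we have $\Phi_v=T_i(\pi(x_v)\xi)$, and the vectors $\pi(x_v)\xi$ form a bounded subset of $E$. So Lemma \ref{lem:limits} applies. By \eqref{eq:U}, $\Phi$ is within $\eps$ of $F(0)$ on $\mathcal C_k$ and within $\eps$ of $F(h)$ on $\mathcal A_k$. Hence $|F(h)-F(0)|\le2\eps$. As $\eps$, $\phi$ and $\xi$ are arbitrary, $\pi(h)$ is the identity.

Now let $f$ be tame, let $y\in G$ and put $F(g)=f(y+g)$. Choose $U$ satisfying \eqref{eq:U} and define $\Phi$ as before. For $v\in V_i$, the function $\Phi_v$ is the image of the translate $f(\cdot+x_v)$ under the operator of composition with the map $(v_j)_{j\ne i}\mapsto y+\sum_{j\ne i}x_{v_j}$. Again Lemma \ref{lem:limits} applies, and we get $f(y+h)=f(y)$.
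\end{proof}

\begin{lemma}\label{lem:short}
Let $k>L^2$, and let $z\in Z_k$ be a sum of at most $L$ elements of $S_k$. If $z\in\langle e_0\rangle$, then $z=0$.
\end{lemma}

\begin{proof}
Call a summand \emph{special} if it has the form $\pm(e_{\bar v}-e_0)$ with $\bar v\in\mathcal A_k$. A special summand and a non-special one share at most one vertex, because two vertices cannot be both adjacent and non-adjacent. So at most $L^2$ vertices occur in summands of both kinds, and some $V_i$ with $i\le k$ contains none of them. Let $J$ be the set of vertices of $V_i$ that occur in special summands. Define a homomorphism $\psi:Z_k\to\Z(m)$ by $\psi(e_0)=1$, $\psi(e_v)=1$ for $v\in J$, and $\psi(e_v)=0$ for $v\notin J$. Then $\psi$ vanishes on every summand, so $\psi(z)=0$. But $\psi$ is injective on $\langle e_0\rangle$.
\end{proof}

\section{Background on homogeneous groups}\label{sec:alg}

\begin{definition}
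An infinite abelian group $G$ is \emph{$m$-homogeneous} if $mG=\{0\}$ and $|cG|=|G|$ for all $c\in\Z\setminus m\Z$. It is \emph{homogeneous} if it is $m$-homogeneous for some $m$.
\end{definition}

The $0$-homogeneous groups are the non-trivial $w$-divisible groups used in \cite{DS}. A countably infinite $\Zar$-connected group $G$ is $eo(G)$-homogeneous. We shall use the following observation several times.
\begin{itemize}
\item[(H)] Suppose that $mG=\{0\}$ and $|cG|\ge\kappa\ge\omega$ for all $c\notin m\Z$. Then each subset of $G$ of size at most $\kappa$ lies in an $m$-homogeneous subgroup of size $\kappa$.
\end{itemize}
Indeed, for each such $c$ one adjoins $\kappa$ elements $x$ whose multiples $cx$ are distinct.

The next lemma is a form of the decomposition used by Dikranjan and Shakhmatov \cite[Lemma 11.4]{DS}. The facts about pure subgroups and bounded groups in its proof can be found in \cite[\S\S17, 26, 28]{Fu}.

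\begin{lemma}\label{lem:split}
A non-trivial $\Zar$-connected abelian group $G$ is a finite direct sum of homogeneous groups.
\end{lemma}

\begin{proof}
By Pr\"ufer's theorem, every bounded abelian group has the form
\begin{equation}\label{eq:prufer}
F\oplus\Z(q_1)^{(\lambda_1)}\oplus\dots\oplus\Z(q_s)^{(\lambda_s)},
\end{equation}
where $F$ is finite, the $q_i$ are prime powers and the $\lambda_i$ are infinite. The group $\Z(q_i)^{(\lambda_i)}$ is $q_i$-homogeneous. Adding a finite direct summand annihilated by $m$ preserves $m$-homogeneity.

Suppose that $G$ is bounded, and write it as in \eqref{eq:prufer}. Let $c$ be the least common multiple of the $q_i$. Then $cG$ is finite, so it is trivial. Hence each cyclic summand of $F$ of prime power order is annihilated by some $q_i$, and we add it to the corresponding summand.

Suppose that $G$ is unbounded. Choose $n\in\N$ minimizing the infinite cardinal $|nG|$, and a pure subgroup $K\supseteq nG$ with $|K|=|nG|$. Since $|cK|\ge|cnG|\ge|K|$ for $c\ne0$, the group $K$ is $0$-homogeneous. The quotient $G/K$ is bounded, hence a direct sum of cyclic groups, so $K$ is a direct summand of $G$. Write its complement as in \eqref{eq:prufer} and add $F$ to $K$.
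\end{proof}

\begin{lemma}\label{lem:avoid}
Let $A$ be a subgroup of an abelian group $B$ such that $B/A$ is $m$-homogeneous. Let $O$ be a subset of $B$ finitely many translates of which cover $B$. For all finite sets $F\subseteq B$ and $C\subseteq\Z\setminus m\Z$ there is $x\in O$ such that $cx\notin F+A$ for every $c\in C$.
\end{lemma}

\begin{proof}
For $c\in C$ and $b\in F$, the set $\{x:cx\in b+A\}$ is empty or a coset of the subgroup $\{x:cx\in A\}$. This subgroup has infinite index $|c(B/A)|$. If these sets covered $O$, then finitely many cosets of subgroups of infinite index would cover $B$. This is impossible by B.~H.~Neumann's lemma \cite{Ne}.
\end{proof}

\section{Extension of norms}\label{sec:ext}

In the following construction the elements are chosen one at a time so as to avoid short relations, in the spirit of \cite{AHK,ZP}. The norm is then defined by an infimum formula of Graev type.

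\begin{proposition}\label{prop:ext}
Let $B$ be an abelian group with $mB=\{0\}$, and let $A$ be a subgroup such that $B/A$ is countable and $m$-homogeneous. Let $Y\subseteq B$ be countable, and let $\chi_1,\chi_2,\dots:B\to\T$ be homomorphisms (possibly trivial) vanishing on $A\cup Y$. Then every norm $p\le1$ on $A$ extends to a norm $q\le1$ on $B$ such that
\begin{itemize}
\item[(i)] $A$ is closed in $(B,q)$;
\item[(ii)] $Y\subseteq n_R(B,q)$;
\item[(iii)] every $\chi_j$ is continuous on $(B,q)$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $0\in Y$. Let $h_1,h_2,\dots$ list $Y$, with every element repeated infinitely often. Let $b_1=0,b_2,b_3,\dots$ be representatives of the distinct cosets of $A$. Let $(\nu_r,u_r)$, $r\in\N$, list without repetition all pairs $(n,v)$ with $n\in\N$ and $v\in V_{\le n^2}$. Write $|t|$ for the distance from $t\in\T$ to $0$, and put
\[
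O_n=\{x\in B:|\chi_j(x)|\le n^{-3}\text{ for all }j\le n\}.
\]
Since $\T^n$ is compact, finitely many translates of $O_n$ cover $B$.

\smallskip
\emph{Step 1: choice of the elements.} We choose $x_r\in B$ by recursion. Let $F_r$ be the finite set of all sums
\[
b_j+\sum_{s<r}c_sx_s+\sum_{n\in\{\nu_1,\dots,\nu_r\}}\sigma_nh_n
\]
with $j\le\nu_r$ and integer coefficients $|c_s|\le\nu_s$, $|\sigma_n|\le n$. By Lemma \ref{lem:avoid} there is $x_r\in O_{\nu_r}$ such that
\begin{equation}\label{eq:lac}
cx_r\notin F_r+A\quad\text{whenever }|c|\le\nu_r\text{ and }c\notin m\Z.
\end{equation}
Since $mB=\{0\}$, for each $n$ there is a homomorphism $\theta_n:Z_{n^2}\to B$ with $\theta_n(e_0)=h_n$ and $\theta_n(e_{u_r})=x_r$ whenever $\nu_r=n$.

\smallskip
\emph{Step 2: the formula for $q$.} An \emph{expansion} of $y\in B$ is an equality
\begin{equation}\label{eq:exp}
y=a+\sum_{l=1}^d\theta_{n_l}(s_l),\qquad a\in A,\quad d\ge0,\quad s_l\in S_{n_l^2}.
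\end{equation}
Its \emph{cost} is $p(a)+\sum_l1/n_l$. Let $q(y)$ be the infimum of the set consisting of $1$ and the costs of all expansions of $y$. Then $q$ is symmetric and subadditive, and $q\le p$ on $A$.

\smallskip
\emph{Claim.} If $y\in b_j+A$ has an expansion \eqref{eq:exp} with $\sum_l1/n_l<1/j$, then $y=a$.

\smallskip
Let $z_n\in Z_{n^2}$ be the sum of those $s_l$ for which $n_l=n$, so that $y=a+\sum_n\theta_n(z_n)$. We have $z_n=0$ for $n\le j$. Each $z_n$ has fewer than $n$ summands. So its coordinates are represented by integers of absolute value less than $n$, and by Lemma \ref{lem:short} every non-zero $z_n$ has a non-zero coordinate at some $e_v$.

Suppose that some $z_n$ is non-zero. Let $r$ be the largest index such that $z_{\nu_r}$ has a non-zero coordinate at $e_{u_r}$. Represent this coordinate by an integer $c\notin m\Z$ with $|c|\le\nu_r$. Then $j<\nu_r$, and $z_n=0$ for all $n\notin\{\nu_1,\dots,\nu_r\}$. Solving $y=a+\sum_n\theta_n(z_n)$ for $cx_r$ gives $cx_r\in F_r+A$, contrary to \eqref{eq:lac}. Thus all $z_n$ vanish, and the claim follows.

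\smallskip
\emph{Step 3: verification.} For $j=1$, the claim shows that an expansion of $y\in A$ with cost less than $1$ has cost at least $p(y)$. Hence $q=p$ on $A$. For $j>1$, it shows that $q\ge1/j$ on the coset $b_j+A$. So $q$ is a norm and (i) holds.

Given $h\in Y$, there are arbitrarily large $n$ with $\theta_n(e_0)=h$, and $q\le1/n$ on $\theta_n(S_{n^2})$. So (ii) follows from Proposition \ref{prop:criterion}.

Finally, if $n\ge j$ and $s\in S_{n^2}$, then $|\chi_j(\theta_n(s))|\le n^2\cdot n^{-3}=1/n$. In an expansion of cost less than $1/j$, all $n_l$ exceed $j$. Therefore $|\chi_j(y)|\le q(y)$ whenever $q(y)<1/j$. This proves (iii).
\end{proof}

With $A=\{0\}$ and $Y=B$, this already gives a \srt\ norm on every countably infinite $\Zar$-connected group, for instance on $\Z$.

\section{The countable case: Proof of Theorem \ref{thm:generic}}\label{sec:generic}

The hypothesis of Proposition \ref{prop:criterion} involves infinitely many elements at once, whereas an open set of norms controls only finitely many. The next lemma bridges this gap. Here $|z|_1$ is the sum of the absolute values of the coordinates of $z$.

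\begin{lemma}\label{lem:fg}
Let $\rho$ be a norm on the group $\Z^d$ with $\rho(z)\ge\gamma|z|_1$ for some $\gamma>0$, and let $\lambda>1$. There is a finite set $F\subseteq\Z^d\setminus\{0\}$ such that every $z\in\Z^d$ is a sum $\sum_l z_l$ of elements of $F$ with $\sum_l\rho(z_l)\le\lambda\rho(z)$.
\end{lemma}

\begin{proof}
The limit $\bar\rho(z)=\lim_n\rho(nz)/n$ satisfies $\gamma|z|_1\le\bar\rho(z)\le\rho(z)$ and extends to a vector space norm on $\R^d$. Fix $\mu>1$ with $\mu^2<\lambda$. The convex hull of a sufficiently fine net in the unit sphere of $\bar\rho$ contains the ball of radius $1/\mu$, and rational directions are dense. So there are non-zero $u_1,\dots,u_J\in\Z^d$ such that every $z$ can be written as $\sum t_ju_j$ with real $t_j\ge0$ and $\sum t_j\bar\rho(u_j)\le\mu\bar\rho(z)$. Replacing each $u_j$ by a large multiple, we may assume that $\rho(u_j)\le\mu\bar\rho(u_j)$.

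For $z\in\Z^d$ we then have $z=\sum\lfloor t_j\rfloor u_j+z'$, where $z'$ lies in a finite set $F'$ independent of $z$. The norms of the summands add up to at most $\mu^2\rho(z)+\max_{F'}\rho$. This is at most $\lambda\rho(z)$ for all $z$ outside a finite set $F''$. Let $F$ consist of the $u_j$ and the non-zero elements of $F'\cup F''$.
\end{proof}

Let $G$ be a countable $m$-homogeneous group. A \emph{system} is a finite family $\Sigma$ of triples $(c_j,a_j,w_j)$ with $c_j\in\Z$, $a_j\in G$ and $w_j$ a positive rational. A norm $p$ is \emph{compatible} with $\Sigma$ if, for all integers $t_j$,
\[
\sum t_jc_j\in m\Z\quad\text{implies}\quad p\Bigl(\sum t_ja_j\Bigr)\le\sum|t_j|w_j .
\]
Extension properties similar to the next one are used in \cite{Do,CL}.

\begin{lemma}\label{lem:dense}
Let $\Sigma$ be a system and let $\lambda>1$. Let $\mathcal O(\Sigma,\lambda)$ be the set of all $p\in\M_r(G)$ such that either $p$ is not compatible with $\Sigma$, or some $x\in G$ satisfies $p(c_jx+a_j)<\lambda w_j$ for all $j$. Then $\mathcal O(\Sigma,\lambda)$ is open and dense in $\M_r(G)$.
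\end{lemma}

\begin{proof}
Both alternatives are open conditions. Let $p$ be compatible with $\Sigma$, and let $P\subseteq G\setminus\{0\}$ be finite and non-empty. It suffices to find a member of $\mathcal O(\Sigma,\lambda)$ that agrees with $p$ on $P$. Put $R=1$ if $r=1$, and $R=\max_Pp$ otherwise. For $x\in G$, assign to an equality
\begin{equation}\label{eq:rep}
y=\sum_{u\in P}l_uu+\sum_jt_j(c_jx+a_j)\qquad(l_u,t_j\in\Z)
\end{equation}
the cost $\sum|l_u|p(u)+\sum|t_j|w_j$. Let $p_x(y)$ be the least among $R$ and the costs of all such equalities. Then $p_x\in\M_r(G)$, $p_x\le p$ on $P$, and $p_x(c_jx+a_j)\le w_j$. In particular, $p_x\in\mathcal O(\Sigma,\lambda)$.

Only finitely many families $(l_u,t_j)$ have cost less than $R$. By Lemma \ref{lem:avoid} with $A=\{0\}$, we can choose $x$ so that \eqref{eq:rep} fails whenever $y\in P$, the cost is less than $R$, and $\sum t_jc_j\notin m\Z$. If now \eqref{eq:rep} holds with $y\in P$ and cost less than $R$, then $\sum t_jc_j\in m\Z$ and $y=\sum l_uu+\sum t_ja_j$. By compatibility, $p(y)$ is at most the cost. Since also $p(y)\le R$, we get $p_x=p$ on $P$.
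\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We may assume that $G$ is non-trivial, so that it is $m$-homogeneous for some $m$. For $h\in G$ and $\eps>0$, the set
\[
\mathcal O'(h,\eps)=\{p\in\M_r(G):p(nh)<n\eps\text{ for some }n\in\N\}
\]
is open. It contains all bounded norms, and these are dense by truncation. Let $p$ belong to all the sets $\mathcal O(\Sigma,\lambda)$ and $\mathcal O'(h,\eps)$ with rational $\lambda$ and $\eps$. Such norms form a comeager set. We check the hypothesis of Proposition \ref{prop:criterion} for each $h\in G$.

Fix a rational $\eps>0$. Since $p\in\mathcal O'(h,\eps)$, subadditivity gives $p(\sigma h)\le\eps|\sigma|$ for all integers $\sigma$ of large absolute value. So there is $L\in\N$ such that
\[
p(\sigma h)\le\eps\max\{L,|\sigma|\}\quad\text{for all }\sigma\in\Z.
\]
Let $k=L^2+1$, and let $\rho$ be the word length on $Z_k$ with respect to $S_k$. List $V_{\le k}$ as $u_1,u_2,\dots$, and put $W_s=\langle e_0,e_{u_1},\dots,e_{u_s}\rangle$. Choose rationals $\lambda_s>1$ with $\prod_s\lambda_s^2\le2$. Put $\mu_0=\eps$ and $\mu_s=\lambda_s^2\mu_{s-1}$. We define a homomorphism $\theta$ on $W_0,W_1,\dots$ in turn so that
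\begin{equation}\label{eq:ind}
p(\theta(z))\le\mu_s\rho(z)\quad\text{for all }z\in W_s.
\end{equation}

Let $\theta(e_0)=h$. A non-zero $z\in W_0$ satisfies $\rho(z)>L$ by Lemma \ref{lem:short}, and $z=\sigma e_0$ for an integer $\sigma$ with $|\sigma|\le\rho(z)$. So \eqref{eq:ind} holds for $s=0$.

Suppose that $\theta$ is defined on $W_{s-1}$. There are non-zero $z_1,\dots,z_J\in W_s$ such that every $z\in W_s$ is a sum of these elements, with repetitions, whose $\rho$-values add up to at most $\lambda_s\rho(z)$. If $m\ne0$, this holds because $W_s$ is finite. If $m=0$, it follows from Lemma \ref{lem:fg}, because $\rho(z)\ge|z|_1/(k+1)$. Write $z_j=c_je_{u_s}+z_j'$ with $z_j'\in W_{s-1}$, and consider the system
\[
\bigl(c_j,\ \theta(z_j'),\ \mu_{s-1}\rho(z_j)\bigr),\qquad j\le J.
\]
If $\sum t_jc_j\in m\Z$, then $\sum t_jz_j=\sum t_jz_j'\in W_{s-1}$. So the inductive hypothesis and the subadditivity of $\rho$ show that $p$ is compatible with this system. Hence there is $x\in G$ with $p(c_jx+\theta(z_j'))<\lambda_s\mu_{s-1}\rho(z_j)$ for all $j$. Setting $\theta(e_{u_s})=x$, we obtain \eqref{eq:ind} on $W_s$.

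The resulting homomorphism $\theta:Z_k\to G$ sends $e_0$ to $h$, and $p\le2\eps$ on $\theta(S_k)$. As $\eps$ is arbitrary, $h\in n_R(G,p)$.
\end{proof}

\section{The general case: Proofs of Theorems \ref{thm:main} and \ref{thm:kernel}}\label{sec:general}

\begin{lemma}\label{lem:hom}
Let $G$ be $m$-homogeneous and let $\omega\le\kappa\le|G|\le\kappa^\omega$. Then $G$ has a \srt\ norm whose topology has weight $\kappa$.
\end{lemma}

\begin{proof}
The divisible group $D=(\Q\oplus\Q/\Z)^{(\kappa)}$ has size $\kappa$ and contains a copy of every abelian group of size at most $\kappa$. By (H), $G$ has an $m$-homogeneous subgroup $K$ of size $\kappa$. Extend an embedding $K\to D$ to a homomorphism $G\to D$, and let $A$ be its kernel. Then $G/A$ embeds in $D$ and contains a copy of $K$. So $G/A$ is $m$-homogeneous of size $\kappa$.

The group $D^\omega$ is divisible, and its torsion-free rank and its ranks at all primes equal $\kappa^\omega$. Hence $A$ embeds in $D^\omega$. The product of the discrete topologies on $D^\omega$ is metrizable and has weight $\kappa$. This gives a norm $p\le1$ on $A$ of density at most $\kappa$. Choose a set $Y=\{y_\alpha:\alpha<\kappa\}\subseteq G$ which contains a dense subset of $(A,p)$ and meets every coset of $A$. Then $\langle Y\rangle$ is dense for every norm on $G$ extending $p$.

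We shall extend $p$ to a norm $q$ on $G$ with $Y\subseteq n_R(G,q)$. Since $n_R(G,q)$ is a closed subgroup, $(G,q)$ will be \srt, and its weight will be at most $\kappa$.

\smallskip
\emph{Case 1: $\kappa=\omega$.} Proposition \ref{prop:ext} with $B=G$ gives $q$. The weight is $\omega$, because $G$ is infinite.

\smallskip
\emph{Case 2: $\kappa>\omega$.} We build an increasing chain of subgroups $G_\alpha$, $\alpha\le\kappa$, with $|G_\alpha/A|\le\max\{|\alpha|,\omega\}$. Each $G_\alpha$ carries a norm bounded by $1$ which extends the preceding ones. Start with $G_0=(A,p)$ and take unions at limit ordinals.

Let $\alpha<\kappa$. Since $|G_\alpha/A|<\kappa$, we have $|c(G/G_\alpha)|=\kappa$ for all $c\notin m\Z$. By (H), there is a subgroup $G_{\alpha+1}$ containing $G_\alpha$ and $y_\alpha$ such that $G_{\alpha+1}/G_\alpha$ is countable and $m$-homogeneous. By Proposition \ref{prop:ext}, the norm extends to $G_{\alpha+1}$ so that $G_\alpha$ is closed in $G_{\alpha+1}$ and $y_\alpha\in n_R(G_{\alpha+1})$.

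The group $G_\kappa$ contains $A$ and $Y$, so it is $G$. Let $q$ be its norm. By Proposition \ref{prop:basic}(ii), $Y\subseteq n_R(G,q)$.

It remains to bound the weight $w$ from below. For each $\alpha<\kappa$ choose $g_\alpha\in G_{\alpha+1}$ and $j_\alpha\in\N$ such that the distance from $g_\alpha$ to $G_\alpha$ is at least $1/j_\alpha$. For each $j$, the points $g_\alpha$ with $j_\alpha=j$ are at mutual distance at least $1/j$, so there are at most $w$ of them. Therefore $\kappa\le w\cdot\omega=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (a)$\to$(b) follows from Proposition \ref{prop:basic}(i), and (b)$\to$(c) from Proposition \ref{prop:nec} and \eqref{eq:card}.

Assume (c). By Lemma \ref{lem:split}, $G=G_1\oplus\dots\oplus G_s$ with all $G_i$ homogeneous. Put $\kappa_i=\min\{\kappa,|G_i|\}$. Then $\omega\le\kappa_i\le|G_i|\le\kappa_i^\omega$, so Lemma \ref{lem:hom} gives a \srt\ metrizable topology of weight $\kappa_i$ on $G_i$. Equip $G$ with the product topology. Some $G_i$ has size $|G|$, so the weight of $G$ is $\max_i\kappa_i=\kappa$. By Proposition \ref{prop:basic}(ii), $n_R(G)$ contains every $G_i$, so it equals $G$.
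\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Clearly (a) implies (b), and (b) implies (c) by Propositions \ref{prop:basic}(i) and \ref{prop:nec}. Assume (c). Since $n_R(G)\subseteq n(G)$, it suffices to find a metrizable group topology with $H\subseteq n_R(G)$ and $n(G)\subseteq H$.

\smallskip
\emph{Case 1: $H$ is $\Zar$-connected.} Give $H$ a \srt\ metrizable topology by Corollary \ref{cor:all}, and declare $H$ open in $G$. Both inclusions follow.

\smallskip
\emph{Case 2: $H$ is not $\Zar$-connected.} Then $H$ is bounded and non-trivial. Let $m=eo(G)$. Since $H\subseteq G[m]$, we have $m\ne1$. The subgroup $G[m]$ has finite index in $G$, so $cG[m]$ is infinite for all $c\notin m\Z$. By (H), $G[m]$ has a countable $m$-homogeneous subgroup $K_0$.

Write $H$ as in \eqref{eq:prufer} and set aside countably many cyclic summands. This gives $H=H_1\oplus H_2$, where $H_2$ is countable and contains $K_0\cap H$, and $H_1$ is a finite (possibly empty) direct sum of groups $\Z(q)^{(\lambda)}$ with $\lambda$ uncountable. In particular, $H_1$ is $\Zar$-connected. The group $K=K_0+H_2$ is countable and $m$-homogeneous, and $K\cap H=H_2$. Hence $K\cap H_1=\{0\}$.

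Choose homomorphisms $\chi_1,\chi_2,\dots:K\to\T$ whose kernels intersect in $H_2$. Proposition \ref{prop:ext}, with $A=\{0\}$, $B=K$ and $Y=H_2$, gives a norm on $K$ for which $H_2\subseteq n_R(K)$ and all $\chi_j$ are continuous. Give $H_1$ a \srt\ metrizable topology, give $K\oplus H_1$ the product topology, and declare $K\oplus H_1$ open in $G$. This topology on $G$ is metrizable, and $H=H_2\oplus H_1\subseteq n_R(G)$.

Finally, $n(G)$ lies in the open subgroup $K\oplus H_1$. Each $\chi_j$ extends to a homomorphism $G\to\T$ vanishing on $H_1$. This extension is continuous, because it is continuous on an open subgroup. Therefore $n(G)\subseteq H_2\oplus H_1=H$.
\end{proof}

\end{document}
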